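\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\ct}{\mathrm{ct}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}

\title{A short proof that $[\A_1\times\A_5]$ is not tautological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canning, Oprea, and Pandharipande showed that the class $[\A_1\times\A_5]\in\CH^5(\A_6)$ is not tautological, and that it accounts, via the Torelli map, for the Gorenstein kernel of $\R^*(\M_6^{\ct})$. Their nonvanishing argument sums excess contributions over 24 trees and compares the sum, by computer, with a complete set of tautological relations. We replace that argument by one integral. The class $14\ch_3\ch_7-5\ch_5^2$ of the Hodge bundle is numerically trivial on $\Mb_5$, and therefore defines a functional on $\CH^5(\M_6^{\ct})$ which kills the product locus. Its value on $\lambda_5$ is nonzero, as we see by hand from the three curves of genus 6 with an automorphism of order 13.
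\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Moduli of abelian varieties}
Let $\A_g$ be the moduli stack of complex principally polarized abelian varieties of dimension $g$, with Hodge bundle $\E=\E_g$. The classes $\lambda_i=c_i(\E)$ generate the tautological ring\footnote{Coefficients are rational, except in Section \ref{sec:six}.}
$$\R^*(\A_g)\subset\CH^*(\A_g)$$
of van der Geer \cite{vdG}, in which $\lambda_g=0$. Write $[\A_1\times\A_{g-1}]\in\CH^{g-1}(\A_g)$ for the pushforward of the fundamental class along the product map. Following \cite{COP}, set
$$\Delta_g=[\A_1\times\A_{g-1}]-\frac{g}{6|B_{2g}|}\lambda_{g-1}\,,$$
where $B_{2g}$ is a Bernoulli number.

\subsection{Curves of compact type}
Taking Jacobians of curves of compact type gives the Torelli map $\Tor:\M_g^{\ct}\to\A_g$, which preserves the $\lambda$ classes. On $\Mb_g$, the class $\lambda_g$ is zero along the curves with a nonseparating node. The tautological ring of $\M_g^{\ct}$ thus carries the \emph{$\lambda_g$-pairing}
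$$\R^k(\M_g^{\ct})\times\R^{2g-3-k}(\M_g^{\ct})\to\qq\,,\qquad(\alpha,\beta)\mapsto\int_{\Mb_g}\overline\alpha\,\overline\beta\,\lambda_g\,.$$
Here and below, a bar over a class denotes any extension to $\Mb_g$.

\subsection{Main results}
Our purpose is to give a simpler proof of \cite[Theorem 5]{COP}.

\begin{thm}[Canning--Oprea--Pandharipande]\label{main}
The class\footnote{The constant is $1/|B_{12}|$. Two of its digits are transposed in the statement in \cite{COP}.} $\Tor^*\Delta_6=\Tor^*[\A_1\times\A_5]-\frac{2730}{691}\lambda_5$ is a nonzero element of $\R^5(\M_6^{\ct})$, and it spans the kernel of the $\lambda_6$-pairing
$$\R^4(\M_6^{\ct})\times\R^5(\M_6^{\ct})\to\qq\,.$$
Moreover, $[\A_1\times\A_5]\notin\R^5(\A_6)$.
\end{thm}

Membership in the kernel holds in every genus \cite[Theorems 3 and 4]{COP}. We prove it as well, so no result of \cite{COP} is assumed.

\begin{thm}[Canning--Oprea--Pandharipande]\label{kernel}
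For $g\geq3$, the class $\Tor^*\Delta_g$ belongs to $\R^{g-1}(\M_g^{\ct})$ and pairs to zero with $\R^{g-2}(\M_g^{\ct})$.
\end{thm}

The hard part of Theorem \ref{main} is the nonvanishing, since by Theorem \ref{kernel} the $\lambda_6$-pairing cannot see it. We integrate against a different class. Let $p_k=k!\ch_k(\E)$ be the $k$th power sum of the Chern roots of $\E$, and define
$$\Gamma=4p_3p_7-3p_5^2\,.$$
Let $Z\subset\Mb_6$ be the closed locus of curves with a nonseparating node or a component of genus 1.

\begin{thm}\label{detector}
The class $\Gamma\in\CH^{10}(\Mb_6)$ has the following properties:
\begin{enumerate}
\item[\textnormal{(i)}] $\int_{\Mb_6}\Gamma\,\alpha=0$ for every $\alpha\in\CH^5(\Mb_6)$ supported on $Z$,
\item[\textnormal{(ii)}] $\int_{\Mb_6}\Gamma\,\lambda_5\neq0$.
\end{enumerate}
\end{thm}

Theorem \ref{detector} shows that $\lambda_5$ is nonzero on $\Mb_6\smallsetminus Z$. No curve in this open set has an elliptic factor in its polarized Jacobian, so $\Tor^*\Delta_6$ restricts there to $-\frac{2730}{691}\lambda_5$. Hence $\Tor^*\Delta_6\neq0$. Only the support of $\Tor^*[\A_1\times\A_5]$ matters in this argument.

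As in \cite{COP}, the fact that the kernel in Theorem \ref{main} has dimension 1 is quoted from Canning--Larson--Schmitt \cite[Theorem 7]{CLS}. We need it only for the word \emph{spans}. The other assertions of Theorem \ref{main} are proven without it, and all calculations below are done by hand.

\subsection{Earlier work}
The proof in \cite{COP} determines the scheme structure of the Torelli preimage of $\A_1\times\A_{g-1}$ by deforming stable maps, and then computes the excess class recursively. In genus 6, the result is shown to be nonzero by computer, using the completeness of Pixton's relations \cite{CLS}. Drakengren \cite{Dr} has since obtained the scheme structure from the period expansions of Hu and Norton \cite{HN}, and further Torelli pullbacks are calculated in \cite{ten}. Iribar L\'opez \cite{IL} proved $\Delta_g\neq0$ for $g=12$ and even $g\geq16$. We know of no other proof in genus 6; the recent paper \cite{GGI} refers to \cite{COP} for this case.

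Detecting a class on an open moduli space by a class which vanishes on the boundary is a standard strategy. Faber used $\lambda_g\lambda_{g-1}$ in this way \cite{F1}. The closest precedent is Pixton's proof that $\R^*(\M_{25})$ is not Gorenstein \cite{Pi}, where a suitable multiple of $\lambda_g\lambda_{g-2}$ is found by a computer search. What is new here is the class $\Gamma$ and Theorem \ref{detector}. Reading a denominator from the points with $p$-torsion in their stabilizer is also an old idea, see \cite{Br} for Euler characteristics and \cite{LX} for related results on $\Mb_g$.

In the proof of Theorem \ref{kernel}, Lemma \ref{local} is a direct form of the period argument of \cite{Dr,HN}. Section \ref{sec:pairing} follows \cite[Sections 2 and 3]{COP}, where the strategy is credited to Pixton.

\subsection{Plan of the paper}
The two parts of Theorem \ref{detector} are proven in Sections \ref{sec:five} and \ref{sec:six}. Section \ref{sec:torelli} proves Theorem \ref{kernel} and does not use them. Theorem \ref{main} is deduced in Section \ref{sec:end}.

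\section{A relation in genus 5}\label{sec:five}

\subsection{Overview}
We show that $\Gamma$ is numerically trivial on $\Mb_5$ and deduce Theorem \ref{detector}(i). We use two facts about nonsingular curves of genus 5, due to Izadi \cite{Iz} and Faber \cite{F1}, see also \cite[Section 4]{F2}:
\begin{equation}\label{genus5}
\CH^2(\M_5)=\qq\,\lambda_2\,,\qquad 10\lambda_3=3\lambda_1\lambda_2\in\CH^3(\M_5)\,.
\end{equation}

\subsection{Restriction to the boundary}
Let $c(t)=\sum\lambda_it^i$. Mumford's relation $c(t)c(-t)=1$ on $\Mb_{g,n}$ \cite{Mu} says that the even power sums vanish. It gives
\begin{equation}\label{pt}
p(t):=p_1+p_3t^2+p_5t^4+\cdots=\frac{c'(t)}{c(t)}=c'(t)\,c(-t)\,.
\end{equation}
In particular, $p_k=0$ for $k\geq2g$.

For a stable graph $G$ of genus $g$, let $\xi_G:\prod_v\Mb_{g_v,n_v}\to\Mb_g$ be the gluing map. Up to trivial factors, $\xi_G^*\E$ is the sum of the Hodge bundles of the vertices. Therefore,
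\begin{equation}\label{add}
\xi_G^*\,p_k=\sum_vp_k^{(v)}\,,\qquad p_k^{(v)}=0\ \text{ for }k\geq2g_v\,.
\end{equation}

\begin{lem}\label{boundary}
Suppose the vertices of $G$ of genus at least $2$ have total genus at most $5$. If $G$ has a vertex of genus $5$, then $\xi_G^*\Gamma$ is the pullback of $\Gamma$ from $\Mb_5$. Otherwise, $\xi_G^*\Gamma=0$.
\end{lem}

\begin{proof}
Expand $\xi_G^*\Gamma$ by \eqref{add}. Vertices of genus 0 or 1 do not contribute, because $\Gamma$ does not involve $p_1$. A nonzero mixed term $p_i^{(v)}p_j^{(w)}$ with $v\neq w$ would require
$$10=i+j\leq(2g_v-1)+(2g_w-1)\leq8\,.$$
So $\xi_G^*\Gamma$ is the sum, over the vertices with $g_v\geq2$, of the pullbacks of $\Gamma$ from $\Mb_{g_v}$. For $g_v\leq4$, the summand is zero since $\dim\Mb_{g_v}\leq9$.
\end{proof}

\subsection{The relation}

\begin{prop}\label{relation}
We have $\int_{\Mb_5}\Gamma\,\beta=0$ for all $\beta\in\CH^2(\Mb_5)$.
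\end{prop}

\begin{proof}
Lemma \ref{boundary} settles the classes $\beta$ supported on the boundary. By \eqref{genus5} and excision, only $\beta=\lambda_2$ remains. In genus 5, Newton's identities $k\lambda_k=\sum_ip_i\lambda_{k-i}$ for $k=3,5,7,9,11,12$ read
\begin{align*}
p_3&=3\lambda_3-\lambda_1\lambda_2\,,& \lambda_2p_3&=5\lambda_5-\lambda_1\lambda_4-p_5\,,&\lambda_2p_5&=-\lambda_4p_3-p_7\,,\\
\lambda_4p_5&=-\lambda_2p_7-p_9\,,&\lambda_4p_7&=-\lambda_2p_9\,,&\lambda_5p_7&=-\lambda_3p_9\,.
\end{align*}
By \eqref{pt}, the polynomial $p(t)^2=p(t)p(-t)=c'(t)c'(-t)$ has degree at most 8. Its coefficient of $t^{10}$ gives $p_5p_7=-p_3p_9$. Substituting, we find
\begin{align*}
\lambda_2p_3p_7&=(5\lambda_5-\lambda_1\lambda_4-p_5)\,p_7=(-5\lambda_3+\lambda_1\lambda_2+p_3)\,p_9=-2\lambda_3p_9\,,\\
\lambda_2p_5^2&=-\lambda_4p_3p_5-p_5p_7=\lambda_2p_3p_7+2p_3p_9\,.
\end{align*}
Hence
$$\lambda_2\Gamma=-2\lambda_3p_9-6p_3p_9=-2\,(10\lambda_3-3\lambda_1\lambda_2)\,p_9\,.$$
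The class in parentheses is supported on the boundary by \eqref{genus5}, and $p_9$ vanishes on the boundary by \eqref{add}.
\end{proof}

\subsection{Proof of Theorem \ref{detector}(i)}
A stable curve of genus 6 lies in $Z$ exactly when its dual graph satisfies the hypothesis of Lemma \ref{boundary}. A class supported on $Z$ is therefore a sum of classes $\xi_{G*}\beta$ for such graphs $G$. By Lemma \ref{boundary}, the integral of $\Gamma\cdot\xi_{G*}\beta$ is either zero or equal to $\int_{\Mb_5}\Gamma\cdot\pi_*\beta$, where $\pi$ is the projection to $\Mb_5$. The latter integral is zero by Proposition \ref{relation}. \qed

\section{An integral in genus 6}\label{sec:six}

\subsection{Overview}
We prove Theorem \ref{detector}(ii) by showing that the integral has 13 in its denominator. More precisely, in the local ring $\zz_{(13)}$,
\begin{equation}\label{congruence}
13\int_{\Mb_6}\Gamma\,\lambda_5\equiv1\pmod{13}\,.
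\end{equation}
Since $\Gamma\lambda_5$ is an integer polynomial in Chern classes, such a denominator can only come from curves with an automorphism of order 13.

\subsection{Three curves}
For nonzero $a,b,c\in\ff_{13}$ with $a+b+c=0$, let $C_{a,b,c}$ be the nonsingular genus 6 curve
$$y^{13}=x^a(1-x)^b\,,$$
with the automorphism $\sigma(x,y)=(x,\zeta y)$, where $\zeta=e^{2\pi i/13}$.

\begin{lem}\label{curves}
Exactly three stable curves of genus $6$ have an automorphism of order $13$:
$$C_{1,1,11}\,,\qquad C_{1,2,10}\,,\qquad C_{1,3,9}\,.$$
Their automorphism groups have order $13n$, with $n\equiv2,1,3\pmod{13}$ respectively.
\end{lem}

\begin{proof}
Let $\sigma$ be an automorphism of order 13 of a stable curve $C$ of genus 6. The positive integers $2g_v-2+n_v$ attached to the components sum to 10. So there are at most 10 components, each with at most 12 branches of nodes, and $\sigma$ preserves every component and every branch. Choose a component on whose normalization $\sigma$ acts nontrivially, with $r\geq n_v$ fixed points and quotient of genus $h$. By Riemann--Hurwitz and stability,
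$$13(2h-2+r)=2g_v-2+r>0\,.$$
Thus $2g_v-2=12(2h-2+r)+2h-2\geq10$, which forces $g_v=6$, $h=0$, and $r=3$. Hence $C$ is one of the curves $C_{a,b,c}$.

Let $N$ be the normalizer of $\langle\sigma\rangle$ in $\Aut C$. Then $N/\langle\sigma\rangle$ is the group of permutations of the branch points which fix $[a:b:c]\in\mathbb{P}^2(\ff_{13})$. Its order is prime to 13, so $\langle\sigma\rangle$ is a Sylow subgroup. By Sylow's theorems, $n\equiv|N/\langle\sigma\rangle|\pmod{13}$, and $C$ determines the $S_3$-orbit of $[a:b:c]$. The 11 possible points form three orbits, of sizes $3,6,2$, with the representatives listed.
\end{proof}

\subsection{Weights}
Let $C=C_{a,b,c}$. An integral class $\alpha$ of cohomological degree $2d>0$ on the stack $\Mb_6$ restricts to an element
$$\alpha(C)\in\HH^{2d}(B\langle\sigma\rangle,\zz)\cong\ff_{13}\,.$$
The Chern roots of a vector bundle restrict to the weights of $\sigma$ on its fiber. We need the weights on $\E|_C=H^0(\omega_C)$ and on the cotangent space $H^0(\omega_C^2)$. They are given by the classical calculation of Chevalley and Weil, which we recall.

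Let $\langle k\rangle\in\{0,\dots,12\}$ be the residue of $k$. An $m$-differential of weight $k$ has the form $y^kf(x)\,dx^m$. Its orders at the three fixed points are congruent to $ka-m$, $kb-m$, $kc-m$, and its divisor has degree $10m$. The holomorphic ones are therefore the sections of a line bundle on $\mathbb{P}^1$ of degree
$$\tfrac1{13}\big(10m-\langle ka-m\rangle-\langle kb-m\rangle-\langle kc-m\rangle\big)\,.$$
For $k\neq0$, let $s_k=\langle ka\rangle+\langle kb\rangle+\langle kc\rangle\in\{13,26\}$. Taking $m=1$, the weights of $\E|_C$ are the six elements of
$$W=\{k\neq0\mid s_k=13\}\,.$$
Taking $m=2$, the weight 0 does not occur, and $k\neq0$ has multiplicity $3-s_k/13-r_k$, where $r_k$ counts the entries of $(ka,kb,kc)$ equal to 1. In other words, we list $W$ and all of $\ff_{13}^\times$, and then delete $a^{-1},b^{-1},c^{-1}$. Since $12!\equiv-1$, the Euler class $e=c_{15}(T\Mb_6)$ restricts to
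$$e(C)=(-1)^{15}\cdot12!\cdot abc\prod_{k\in W}k=abc\prod_{k\in W}k\neq0\,.$$
Set $q_j=\sum_{k\in W}k^j$. Then $p_j(C)=q_j$ and $\lambda_5(C)=q_{-1}\prod_{k\in W}k$, so
\begin{equation}\label{ratio}
\frac{(\Gamma\lambda_5)(C)}{e(C)}=\frac{(4q_3q_7-3q_5^2)\,q_{-1}}{abc}\,.
\end{equation}

\subsection{Localization modulo 13}

\begin{lem}\label{localization}
For $\alpha\in\HH^{30}(\Mb_6,\zz)$, the number $13\int\alpha$ lies in $\zz_{(13)}$, and
$$13\int_{\Mb_6}\alpha\equiv\sum_C\frac{\alpha(C)}{n(C)\,e(C)}\pmod{13}\,.$$
The sum is over the three curves of Lemma \ref{curves}, and $|\Aut C|=13\,n(C)$.
\end{lem}

\begin{proof}
We use coefficients in $\zz_{(13)}$. Let $S\subset\Mb_6$ be the union of the three closed substacks $B\Aut C$. The class $[B\Aut C]\in\HH^{30}(\Mb_6)$ has integral $1/|\Aut C|$. It restricts to the Euler class $e$ at $C$, and to zero at the other two curves. Choose integers $m_C\equiv\alpha(C)/e(C)$, and let
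$$\beta=\alpha-\sum_Cm_C\,[B\Aut C]\,.$$
Restriction to a Sylow 13-subgroup is injective with our coefficients, so $\beta|_S=0$. Thus $\beta$ comes from $\HH^{30}(\Mb_6,S)$. Outside $S$, all stabilizers have order prime to 13. The latter group is therefore $\HH^{30}_c(X)$, where $X$ is the coarse space of $\Mb_6\smallsetminus S$. Since $X$ is an irreducible variety of dimension 15, this group is generated by the class of a general point, which has integral 1. Hence
$$\int\alpha-\sum_C\frac{m_C}{13\,n(C)}=\int\beta\in\zz_{(13)}\,,$$
and we multiply by 13.
\end{proof}

\subsection{Proof of Theorem \ref{detector}(ii)}
The powers needed in $\ff_{13}$ are
$$\begin{array}{c|cccccc}
k&1&2&3&4&5&6\\\hline
k^3&1&8&1&12&8&8\\
k^5&1&6&9&10&5&2\\
k^7&1&11&3&4&8&7\\
k^{-1}&1&7&9&10&8&11
\end{array}$$
Each $q_j$ is a signed sum of one row. By \eqref{ratio}, the three terms of Lemma \ref{localization} for $\alpha=\Gamma\lambda_5$ are the entries of the last column below.
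$$\begin{array}{c|c|cccc|c|cc|c}
(a,b,c)&W&q_3&q_5&q_7&q_{-1}&\Gamma(C)&abc&n&\Gamma(C)\,q_{-1}/(n\,abc)\\\hline
(1,1,11)&1,2,3,4,5,6&12&7&8&7&3&11&2&-2\\
(1,2,10)&1,2,3,4,-5,-6&6&6&4&8&1&7&1&3\\
(1,3,9)&1,2,3,-4,5,6&1&0&0&0&0&1&3&0
\end{array}$$
They sum to 1, which proves \eqref{congruence}. \qed

\medskip
The next two remarks are not used in any proof.

\begin{rem}
Faber's machine calculations \cite[Section 4]{F2} give an independent check. By Mumford's relation,
$$\Gamma\lambda_5=10\,\lambda_1\lambda_2\lambda_3\lambda_4\lambda_5-300\,\lambda_2\lambda_3\lambda_4\lambda_6+776\,\lambda_1\lambda_3\lambda_5\lambda_6-506\,\lambda_4\lambda_5\lambda_6\,.$$
Faber's values then yield $\int_{\Mb_6}\Gamma\lambda_5=1/(32760\cdot10!)$, in agreement with \eqref{congruence}.
\end{rem}

\begin{rem}
The coefficients of $\Gamma$ were suggested by the odd period polynomial
$$4x^9y-25x^7y^3+42x^5y^5-25x^3y^7+4xy^9$$
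of the cusp form of weight 12, see \cite{KZ}. Replacing each $x^k$ and $y^k$ by $(k+1)!\,p_k/B_{k+1}$ gives a multiple of $691\,\Gamma-264\,\lambda_4\lambda_6$ on $\Mb_6$.
\end{rem}

\section{The Torelli pullback}\label{sec:torelli}

\subsection{Overview}
Let $g\geq3$, and write $\PP_g=\Tor^*[\A_1\times\A_{g-1}]$. We prove Theorem \ref{kernel} without finding a formula for $\PP_g$.

A principally polarized abelian variety has a unique decomposition into indecomposable factors \cite[Corollary 3.23]{CG}, and Jacobians of nonsingular curves are indecomposable. The elliptic factors of the Jacobian of a curve of compact type are therefore its components of genus 1. In period coordinates, a branch of $\A_1\times\A_{g-1}\to\A_g$ has equations
$$\Omega_{12}=\dots=\Omega_{1g}=0\,.$$
The normal bundle is $\N=\E_1^\vee\boxtimes\E_{g-1}^\vee$. Since $\lambda_1=0$ on $\A_1$, we have
\begin{equation}\label{normal}
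c(\N)=c(\E_{g-1}^\vee)=c(\E_g^\vee)\quad\text{on }\A_1\times\A_{g-1}\,.
\end{equation}

\subsection{Local equations}

\begin{lem}\label{local}
The fiber product of $\Tor$ with $\A_1\times\A_{g-1}\to\A_g$ is reduced.
\end{lem}

\begin{proof}
Let $C$ be a curve of compact type with a component $E$ of genus 1. Root the dual tree at $E$. Use plumbing coordinates on the versal deformation of $C$, so the node $e$ is smoothed by $zw=t_e$. For a vertex $v$, let $m_v$ be the product of the $t_e$ along the path from the root to $v$. Let $L$ be the set of nonroot vertices of positive genus for which all interior vertices of this path have genus 0. Choose a symplectic basis $A_j,B_j$ of cycles lying on the components, with $A_1,B_1$ on $E$. We claim that
\begin{equation}\label{ideal}
(\Omega_{12},\dots,\Omega_{1g})=(m_v\mid v\in L)\,.
\end{equation}
An ideal generated by squarefree monomials is radical, so the claim suffices.

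Let $\eta$ be the relative differential with $A$-periods $(1,0,\dots,0)$, so $\Omega_{1j}=\int_{B_j}\eta$. When $t_e=0$, the form $\eta$ vanishes on the side of $e$ away from the root, since it has no residue and no $A$-periods there. Hence $m_v$ divides $\eta$ along the component $C_v$, away from the nodes. It follows that $m_v$ divides $\Omega_{1j}$ if $B_j$ lies on $C_v$. The path to a nonroot vertex of positive genus meets $L$, so we obtain the inclusion $\subset$ in \eqref{ideal}.

Let $\eta_v$ be the restriction of $\eta/m_v$ to $C_v$ minus its nodes. Consider an edge $e$ from $u$ to $v$, directed away from the root, with coordinates $z$ on $C_u$ and $w$ on $C_v$. Near the node,
$$\eta=\sum_{n\geq1}\big(a_nz^n+b_nt_e^nz^{-n}\big)\frac{dz}z=-\sum_{n\geq1}\big(a_nt_e^nw^{-n}+b_nw^n\big)\frac{dw}w\,,$$
with $a_n,b_n$ holomorphic on the base. There is no term with $n=0$ because the node is separating. By Cauchy's formula, $m_u$ divides $a_n$, and $m_v=t_em_u$ divides $b_n$. If $\gamma$ is the value of $a_1/m_u$ at the origin, then
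$$\eta_u=\big(\gamma+O(z)\big)\,dz\,,\qquad\eta_v=\big(-\gamma w^{-2}+O(1)\big)\,dw\,.$$
Thus the only possible pole of $\eta_v$ is at the node leading to the root, and there is a double pole whenever $\eta_u$ is nonzero at that node.

The form $\eta_E$ is holomorphic and nonzero, so it has no zeros. A form on $\mathbb{P}^1$ whose only pole is double has no zeros either. Moving away from the root, we find that $\eta_v$ has a double pole for every $v\in L$. Such a form is not exact, since no function on a curve of positive genus has just one simple pole. The $A$-periods of $\eta_v$ vanish, so some $B$-period does not. The corresponding $\Omega_{1j}$ is $m_v$ times a unit, which proves \eqref{ideal}.
\end{proof}

\subsection{The pullback is tautological}
We use the following consequence of Aluffi's formula \cite[Theorem 1.1]{Al}. Let $D_i$ be divisors with simple normal crossings on a nonsingular variety $X$, and let $F\subset X$ be cut out by monomials in their equations. Then the Segre class $s(F,X)$, pushed forward to $X$, is a polynomial in the classes $[D_i]$.

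\begin{prop}\label{taut}
We have $\PP_g\in\R^{g-1}(\M_g^{\ct})$.
\end{prop}

\begin{proof}
Let $\mu:X\to\M_g^{\ct}$ be the finite \'etale cover given by symplectic level structures $\mathsf{Jac}(C)[3]\cong\ff_3^{2g}$. Then $X$ is a nonsingular variety. Each node of $C$ splits $\ff_3^{2g}$ as $H\oplus H^\perp$, and by stability, different nodes give different splittings. The divisors $D_H=D_{H^\perp}$ of curves with a node of a given splitting therefore have simple normal crossings.

For a symplectic plane $V\subset\ff_3^{2g}$, the abelian varieties having an elliptic factor with 3-torsion $V$ form a nonsingular subvariety of the level 3 cover of $\A_g$. Let $F_V\subset X$ be its scheme-theoretic preimage. By \cite[Proposition 6.1]{Fu} and \eqref{normal}, the class $\mu^*\PP_g$ is the codimension $g-1$ part of
$$c(\E^\vee)\cdot\sum_Vs(F_V,X)\,.$$

As a set, $F_V$ is the union of the intersections $D_{H_1}\cap\dots\cap D_{H_k}$ over all orthogonal decompositions $V^\perp=H_1\oplus\dots\oplus H_k$. Indeed, the nodes on the elliptic component of a curve in $F_V$ give such a decomposition. Conversely, at a point of the intersection, each $H_i$ is the sum of the 3-torsion groups of some of the components. The same then holds for $V$, which must come from a single component of genus 1.

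By Lemma \ref{local}, $F_V$ is reduced, so it is cut out by monomials in the $D_H$. Hence $\mu^*\PP_g$ is a polynomial in $\lambda$ classes and the $[D_H]$. The normal bundle of $D_H$ has class $-\psi-\psi'$, given by the cotangent lines at the node. So $\mu_*$ takes a monomial in the $[D_H]$ to a combination of boundary strata decorated with $\psi$ classes. By the projection formula, $\mu_*\mu^*\PP_g=(\deg\mu)\,\PP_g$ is tautological.
\end{proof}

\subsection{Proof of Theorem \ref{kernel}}\label{sec:pairing}
It remains to compute the pairing. We need two Hodge integrals, from \cite[Theorem 4]{FP} and \cite[Section 4]{Pa}. For $h\geq2$,
\begin{align}
\int_{\Mb_h}\lambda_{h-2}\lambda_{h-1}\lambda_h&=\frac1{2\,(2h-2)!}\,\frac{|B_{2h-2}|}{2h-2}\,\frac{|B_{2h}|}{2h}\,,\label{triple}\\
\int_{\Mb_{h,1}}\lambda_{h-1}\lambda_h\,\frac{c(\E^\vee)}{1-\psi}&=\frac{|B_{2h}|}{2h\,(2h)!}\,.\label{degenerate}
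\end{align}
Looijenga \cite{Lo} proved $\dim\R^{g-2}(\M_g)\leq1$. Since $\lambda_{g-1}\lambda_g$ vanishes on the boundary of $\Mb_g$, formula \eqref{triple} shows that $\lambda_{g-2}$ spans $\R^{g-2}(\M_g)$. So we need only pair $\Tor^*\Delta_g$ with boundary classes and with $\lambda_{g-2}$.

\medskip
\noindent\emph{Boundary classes.} On a boundary divisor, the Torelli map factors through $\A_h\times\A_{g-h}$ for some $0<h<g$. We show that $\Delta_g$ pulls back to zero on this product. The class $\lambda_{g-1}$ does, since the top $\lambda$ class of each factor vanishes. By unique decomposition, the fiber product with $\A_1\times\A_{g-1}$ is
$$(\A_1\times\A_{h-1}\times\A_{g-h})\ \sqcup\ (\A_h\times\A_1\times\A_{g-h-1})\,.$$
The equality is scheme-theoretic, since the branches are linear in period coordinates. The excess bundles are $\E_1^\vee\boxtimes\E_{g-h}^\vee$ and $\E_h^\vee\boxtimes\E_1^\vee$. Their Euler classes $\pm\lambda_{g-h}$ and $\pm\lambda_h$ vanish.

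\medskip
\noindent\emph{The class $\lambda_{g-2}$.} Let $U\subset\M_g^{\ct}$ be the locus of curves with at most one node. The complement of $U$ in $\Mb_g$ is covered by the divisor of nonseparating nodes and the closed strata of three-vertex chains. The class $\lambda_{g-2}\lambda_g$ vanishes on all of these. For a chain, $\lambda_g$ is the product of the three top $\lambda$ classes, each of square zero, and every term of $\lambda_{g-2}$ contains one of them. The integral of $\overline\PP_g\,\lambda_{g-2}\lambda_g$ therefore depends only on $\PP_g|_U$.

Over $U$, the fiber product of Lemma \ref{local} is the reduced divisor $\iota:\M_{1,1}\times\M_{g-1,1}\to U$. The cotangent class of $\M_{1,1}$ is zero, so the excess intersection formula gives
$$\PP_g|_U=\iota_*\left[\frac{c(\E_{g-1}^\vee)}{1-\psi}\right]_{g-2}\,.$$
On $\Mb_{1,1}\times\Mb_{g-1,1}$, the class $\lambda_{g-2}\lambda_g$ becomes $\lambda_1\boxtimes\lambda_{g-2}\lambda_{g-1}$. Using $\int_{\Mb_{1,1}}\lambda_1=\frac1{24}$, then \eqref{degenerate} and \eqref{triple}, we obtain
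$$\int_{\Mb_g}\overline\PP_g\,\lambda_{g-2}\lambda_g=\frac1{24}\cdot\frac{|B_{2g-2}|}{(2g-2)\,(2g-2)!}=\frac g{6|B_{2g}|}\int_{\Mb_g}\lambda_{g-1}\cdot\lambda_{g-2}\lambda_g\,.$$
Hence $\Tor^*\Delta_g$ pairs to zero with $\lambda_{g-2}$. \qed

\section{The product locus in genus 6}\label{sec:end}

\subsection{Proof of Theorem \ref{main}}
The locus $Z$ contains $\Mb_6\smallsetminus\M_6^{\ct}$. By Theorem \ref{detector}(i), the functional
$$\epsilon_\Gamma:\CH^5(\M_6^{\ct})\to\qq\,,\qquad\alpha\mapsto\int_{\Mb_6}\overline\alpha\,\Gamma$$
is well defined. The class $\PP_6$ is supported on curves with a component of genus 1, so it has an extension supported on $Z$. Both parts of Theorem \ref{detector} now give
$$\epsilon_\Gamma(\Tor^*\Delta_6)=-\frac{2730}{691}\int_{\Mb_6}\Gamma\,\lambda_5\neq0\,.$$
By Theorem \ref{kernel}, $\Tor^*\Delta_6$ is thus a nonzero tautological class in the kernel of the $\lambda_6$-pairing. The kernel has dimension 1 by \cite[Theorem 7]{CLS}, so $\Tor^*\Delta_6$ spans it.

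Suppose $[\A_1\times\A_5]$ were tautological. By Mumford's relation, $\Tor^*\Delta_6$ would equal
$$Q=a\,\lambda_5+b\,\lambda_1\lambda_4+c\,\lambda_2\lambda_3$$
for some $a,b,c\in\qq$. For $h=4,5,6$, push forward $\psi_1\cdots\psi_{6-h}\,\lambda_{2h-8}$ from the first factor along the map
$$\M_{h,6-h}^{\ct}\times(\M_{1,1})^{6-h}\to\M_6^{\ct}$$
which attaches elliptic tails. The result lies in $\R^4(\M_6^{\ct})$. By the dilaton equation, its pairing with $Q$ is a positive multiple of $\int_{\Mb_h}\lambda_{2h-8}\lambda_h\,Q$. These three integrals vanish by Theorem \ref{kernel}, while the integrals \eqref{triple} do not. For $h=4$, the integrand is $c\,\lambda_2\lambda_3\lambda_4$, so $c=0$. For $h=5$, it is then
$$b\,\lambda_1\lambda_2\lambda_4\lambda_5=\tfrac{10}3\,b\,\lambda_3\lambda_4\lambda_5$$
by \eqref{genus5}, so $b=0$. For $h=6$, it is then $a\,\lambda_4\lambda_5\lambda_6$, so $a=0$. We have contradicted $\Tor^*\Delta_6\neq0$. \qed

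\subsection{Cohomology}
The proof also gives the cohomological statement of \cite{COP}. The group $\HH^4(\Mb_5)$ is spanned by algebraic classes \cite{CL}, so $\Gamma=0$ in $\HH^{20}(\Mb_5)$ by Proposition \ref{relation}. Hence both $\Gamma$ and $\lambda_6$ pull back to zero in $\HH^*(\Mb_{5,2})$. The kernel of $\HH^{10}(\Mb_6)\to\HH^{10}(\M_6^{\ct})$ is the image of the Gysin map from $\Mb_{5,2}$ \cite[Corollaire 8.2.8]{De}. So $\epsilon_\Gamma$ and the pairings above depend only on cohomology classes in $\M_6^{\ct}$. We conclude that $\Tor^*\Delta_6\neq0$ in $\HH^{10}(\M_6^{\ct})$, and that $[\A_1\times\A_5]\in\HH^{10}(\A_6)$ is not a polynomial in the $\lambda$ classes.

\end{document}
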